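\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\inv}{^{-1}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\MP}{\mathcal{MP}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{The central tree property and the membership problem\\ in free groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roy, Ventura and Weil gave an algorithm for the uniform membership problem in free
groups whose average case complexity is far below the best known worst case bounds.
We give a short proof of their theorem, for the same algorithm. The idea is that, each
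time the tested word leaves the central tree, its next letter is forced, so that the
algorithm stops with probability at least $2/3$. The proof needs no hypothesis on the
number of generators, and it gives a slightly better bound.
\end{abstract}

%%%%%%%%%%%%%%%%%%
\section{Introduction}

Deciding membership in a finitely generated subgroup of a free group is one of the
oldest algorithmic questions about infinite groups, and its first solution is due to
Nielsen~\cite{Nielsen}. In the \emph{Uniform Membership Problem}, the subgroup is part
of the input: we receive reduced words $w_0,w_1,\dots,w_k$ in the free group $F(A)$ of
rank $r$, and we must decide whether $w_0$ lies in $H=\langle w_1,\dots,w_k\rangle$.
We write $\vec w=(w_1,\dots,w_k)$, $n=\max_{i\ge1}|w_i|$ and $m=|w_0|$.

In the worst case, Stallings' foldings~\cite{Stallings}, as implemented by
Touikan~\cite{Touikan}, solve the problem in time $\O(kn\log^*(kn)+m)$. Its generic
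complexity, which ignores a vanishing proportion of the inputs, was studied by Myasnikov
and Ushakov~\cite{MU}. Average case complexity takes every input into account. It was
brought to group theory by Kapovich, Myasnikov, Schupp and Shpilrain~\cite{KMSS}, who
combine an algorithm that is fast on most inputs with one that always answers;
see~\cite{Shpilrain} for a survey.

Roy, Ventura and Weil~\cite{RVW} applied this strategy to the Uniform Membership
Problem. Their Algorithm $\MP_d$ depends on a non-decreasing function $d(n)<n/2$. It
checks that the generators are longer than $n/2$ and have the \emph{central tree
property} of depth $d(n)$, and it resorts to foldings only if this check fails. Their main
theorem \cite[Theorem~4.4]{RVW} states that $\MP_d$ solves the problem, and expresses
$w_0$ in a basis of $H$ when $w_0\in H$. It also states that, if $r\ge2$,
$0<\delta'<\frac14$, $0<\beta'<\frac12-2\delta'$, $d(n)\le\delta'n$ and
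$k\le(2r-1)^{\beta'n}$, then the average case complexity of $\MP_d$ is
\begin{equation}\label{eq: RVW}
\O\Bigl(kd(n)+k^3n(2r-1)^{-d(n/2)}\bigl(r+\log^*(kn)\bigr)+k^2(2r-1)^{-d(n/2)}m\Bigr),
\end{equation}
and that it is $\O(kd(n))$ on the inputs which pass the check.

The proof in \cite{RVW}, the only one we know of, cuts the reading of $w_0$ into rounds,
one for each generator recognized. A round is analyzed as about $2k$ separate prefix
problems, by means of a lemma on the expected cost of such problems. The probability of
surviving a round is then estimated by a union bound over these candidates. This bound is
useful only if the generators are long enough to offset their number, which is the reason
for the hypotheses on $\beta'$ and $\delta'$. Finally, the probability of failing the check
is derived from work of Bassino, Nicaud and Weil~\cite{BNW} on prefix-heavy distributions.

Our proof rests on the following observation. \emph{When $w_0$ reaches a leaf of the
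central tree, only one candidate is left, and a single letter eliminates it with
probability at least $2/3$.} Thus the number of generators and their lengths play no part
in the analysis of the reading phase, and one geometric random variable controls the whole
of it. The probability of failing the check is computed directly, in a few lines. We obtain
the theorem of \cite{RVW} for all $k$ and all $d(n)\le n/3$, with $d(n)$ in place of
$d(n/2)$ in~\eqref{eq: RVW}.

The algorithm, and the separation of the inputs according to the check, are those of
\cite{RVW}. So is the use of a geometric distribution to count letter comparisons, which
appears there for a single prefix problem \cite[Lemma~2.7]{RVW}. The central tree property
was defined in~\cite{BNW}. The graph it describes, and counting arguments of the type used
in Proposition~\ref{prop: bad}, are older; see \cite{AO,Jitsukawa,BMNVW}. We use no
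statement from these papers. The only results we quote are those of Stallings and Touikan
on the classical algorithm, which $\MP_d$ calls as a subroutine.

Section~\ref{sec: prelim} recalls these two results and fixes the model.
Section~\ref{sec: ctp} describes the central tree property and bounds the probability that
it fails. The theorem is proved in Section~\ref{sec: ump}, which ends with a corollary on
the choice of the depth.

%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec: prelim}

\subsection{Subgroups of free groups}\label{sec: subgroups}

Let $r=|A|$. A \emph{letter} is an element of $A\cup A\inv$, and all \emph{words} are
reduced. Our graphs are finite, connected and rooted. Their edges are labeled by letters,
and an edge which reads $a$ in one direction reads $a\inv$ in the other. A graph is
\emph{folded} if the edges leaving any given vertex read distinct letters. In a folded
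graph, a word labels at most one path from the root, and this path does not backtrack.

\begin{fact}[Stallings \cite{Stallings}; see also \cite{KM}]\label{fact: Stallings}
The words labeling circuits at the root of a folded graph form a subgroup of $F(A)$. Choose
a spanning tree and orient the remaining edges. Each of them determines, with the tree, a
circuit at the root, and the labels of these circuits form a basis of the subgroup. An
element of the subgroup is expressed in this basis by listing, with their signs, the edges
outside the tree which its circuit crosses.
\end{fact}

Touikan \cite{Touikan} proved that, from generators of $H$ of total length $N$, a folded
graph with at most $N$ edges whose subgroup is $H$ can be computed in time $\O(N\log^*N)$.
The classical \emph{Algorithm $\MP$} computes this graph and a spanning tree, and then reads
$w_0$ from the root. It decides whether $w_0\in H$ and, if so, expresses $w_0$ in a basis of
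$H$, in worst case time
\begin{equation}\label{eq: MP}
\O\bigl(kn(r+\log^*(kn))+m\bigr).
\end{equation}

\subsection{Average case complexity}

We keep the conventions of \cite{RVW}. Time is measured in the RAM model, and words come
with their lengths. Hence any letter of $w_i$ or $w_i\inv$ is accessed in unit time. The
rank $r$ is a constant (we display it where \cite{RVW} does), and following or creating an
edge with a given label takes unit time. For the average case complexity, $w_0$ is uniform
among the words of length $m$ and, independently, $\vec w$ is uniform among the $k$-tuples
whose longest word has length $n$.

In all probabilistic statements we assume $r\ge2$, and we let $q=2r-1\ge3$.

\begin{fact}\label{fact: random}
\begin{enumerate}[(a)]
\item In a uniformly random word of given length, conditionally on the first $t\ge0$
letters, the next $s$ letters spell a prescribed word with probability at most $q^{-s}$.
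\item A uniformly random word of length at most $n$ has length at most $n-s$ with
probability at most $q^{-s}$.
\end{enumerate}
\end{fact}

\begin{proof}
The word in (a) can be drawn one letter at a time, uniformly among $q+1$ letters for the
first and among $q$ letters for each of the others. For (b), every word has at least $q$
extensions by one letter. So there are at least $q$ times as many words of length at most
$h+1$ as words of length at most $h$.
\end{proof}

%%%%%%%%%%%%%%%%%%
\section{The central tree property}\label{sec: ctp}

Let $d$ be a positive integer, let $I=\{\pm1,\dots,\pm k\}$ and let $w_{-i}=w_i\inv$. The
tuple $\vec w$ has the \emph{central tree property of depth $d$}, or \emph{$d$-ctp}, if every
$w_i$ has length greater than $2d$ and the prefixes $p_i$ of length $d$ of the $w_i$
($i\in I$) are pairwise distinct. We call $\vec w$ \emph{$d$-good} if, in addition,
$\min_i|w_i|>\frac12\max_i|w_i|$.

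Suppose that $\vec w$ has the $d$-ctp. Then
\[
w_i=p_i\,u_i\,p_{-i}\inv\qquad(i\in I)
\]
without cancellation, where the \emph{middle factor} $u_i=u_{-i}\inv$ is not empty. The
\emph{central tree} $T$ is the tree of all prefixes of the $p_i$, rooted at the empty word.
It has depth $d$, and its \emph{leaves} are the $2k$ words $p_i$. Let $\Gamma$ be obtained
from $T$ by attaching, for $1\le i\le k$, a new path labeled $u_i$ from $p_i$ to $p_{-i}$.
We call these paths \emph{arcs}.

\begin{proposition}\label{prop: graph}
If $\vec w$ has the $d$-ctp, then $\Gamma$ is folded, its subgroup is $H$, and $\vec w$ is a
basis of $H$. An element of $H$ is expressed in this basis by listing, with their signs, the
arcs which its circuit crosses.
\end{proposition}

\begin{proof}
The tree $T$ is folded. Since the $p_i$ are distinct, the leaves of $T$ and the inner
vertices of the arcs have degree $2$ in $\Gamma$. The two edges leaving such a vertex read
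distinct letters because the $w_i$ are reduced. So $\Gamma$ is folded. Deleting one edge from
each arc leaves a spanning tree, and the corresponding circuits are labeled
$w_1,\dots,w_k$. We conclude by Fact~\ref{fact: Stallings}.
\end{proof}

\begin{proposition}\label{prop: bad}
Let $1\le d\le n/3$. A uniformly random $k$-tuple whose longest word has length $n$ fails to
be $d$-good with probability at most $3k^2q^{-d}$.
\end{proposition}

\begin{proof}
First draw $w_1,\dots,w_k$ independently and uniformly among the words of length at most $n$.
By Fact~\ref{fact: random}(b), with probability at least $1-kq^{-d}$ they are all longer than
$n-d$, hence longer than $2d$ and than $n/2$. Condition on any such list of lengths, and let
$i\ne j$ in $I$. We claim that $\Prob(p_i=p_j)\le q^{-d}$.

If $j\ne-i$, apply Fact~\ref{fact: random}(a) to the first $d$ letters of $w_i$, which is
independent of $w_j$. If $j=-i$, the equality means that the last $d$ letters of $w_i$ spell
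$p_i\inv$. As $|w_i|>2d$, this word is determined by the earlier letters of $w_i$, and
Fact~\ref{fact: random}(a) applies again.

There are $k(2k-1)$ pairs $\{i,j\}$, so the tuple fails to be $d$-good with probability at
most $(k+k(2k-1))q^{-d}=2k^2q^{-d}$. Finally, the event $\max_i|w_i|=n$ has probability at
least $1-q\inv\ge2/3$ by Fact~\ref{fact: random}(b). Conditioning on it multiplies our bound
by at most $3/2$.
\end{proof}

%%%%%%%%%%%%%%%%%%
\section{The uniform membership problem}\label{sec: ump}

Let $d(n)$ be a function with positive integer values. The algorithm of \cite{RVW} reads
$w_0$ in $\Gamma$, but it builds only $T$: the labels of the arcs are looked up in the input.
Below, the symbol $x_i$ stands for the generator $w_i$, and $x_{-i}=x_i\inv$.

\paragraph{Algorithm $\MP_d$}
On input $(w_0,\vec w)$, let $n=\max_{i\ge1}|w_i|$ and $d=d(n)$.
\begin{enumerate}[(1)]
\item Test whether $\vec w$ is $d$-good, by checking the lengths and inserting the $2k$
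prefixes $p_i$ in a tree $T$. If it is not, run $\MP$ and stop. If it is, go to Step~(2),
starting at the root of $T$.
\item Follow the next letters of $w_0$ in $T$. On arriving at a leaf $p_i$, go to Step~(3).
If a letter cannot be followed, reject. If $w_0$ runs out, accept if the current vertex is
the root, and reject otherwise.
\item Compare the next letters of $w_0$, one at a time, with those of $u_i$. At the first
mismatch, or if $w_0$ runs out first, reject. Otherwise output $x_i$ and return to Step~(2),
starting at $p_{-i}$.
\end{enumerate}

The same instructions are grouped differently in \cite{RVW}, where Step~(2) is the first pass
through our Steps~(2) and~(3), and Step~(3) is any later pass. We have also made sure that
the empty word is accepted.

\begin{lemma}\label{lm: reading}
Let $\vec w$ be any tuple with the $d$-ctp. Then Steps~(2) and~(3) decide whether $w_0\in H$
and, if so, output its expression in the basis $\vec w$. If $w_0$ is uniform among the words
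of length $m$, they take expected time $\O(d)$, uniformly in $\vec w$, $k$ and $m$.
\end{lemma}

\begin{proof}
A non-backtracking path of $\Gamma$ which reaches a leaf through $T$ can only continue along
the arc at that leaf, and then re-enter $T$ at the other end. So Steps~(2) and~(3) follow the
path labeled $w_0$ in $\Gamma$, listing the arcs it crosses, and the first assertion follows
from Proposition~\ref{prop: graph}.

Let $J$ be the total number of successful letter comparisons made in Step~(3) during the
whole run. Since the $u_i$ are not empty, every return to Step~(2) requires a new success.
Thus Step~(2) is executed at most $J+1$ times. Each execution follows a non-backtracking path
in a tree of depth $d$, and such a path has at most $2d$ edges. Step~(3) makes at most $J+1$
comparisons in all. The running time is therefore $\O(d(J+1))$.

Each comparison tests a letter of $w_0$ that has not been read yet, against a letter
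determined by $\vec w$ and by the earlier letters of $w_0$. By Fact~\ref{fact: random}(a), it
succeeds with probability at most $1/q$, whatever happened before. The first failure ends the
run. Hence $\Prob(J\ge j)\le q^{-j}$, and $\E(J)\le\sum_{j\ge1}3^{-j}=\frac12$.
\end{proof}

\begin{theorem}\label{thm: main}
Algorithm $\MP_d$ solves the Uniform Membership Problem in $F(A)$, and it expresses $w_0$ in
a basis of $H$ when $w_0\in H$. Moreover, for $r\ge2$ and every $k\ge1$, the following holds.
\begin{enumerate}[(i)]
\item For each $d(n)$-good tuple $\vec w$, the expected running time over $w_0$ is
$\O(kd(n))$, independently of $m$.
\item If $d(n)\le n/3$, the average case complexity of $\MP_d$ is
\[
\O\Bigl(kd(n)+k^3n(2r-1)^{-d(n)}\bigl(r+\log^*(kn)\bigr)+k^2(2r-1)^{-d(n)}m\Bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Correctness follows from that of $\MP$ and from Lemma~\ref{lm: reading}. Write $d=d(n)$. The
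test in Step~(1) takes time $\O(kd)$. If $\vec w$ is $d$-good, the rest takes expected time
$\O(d)$ by Lemma~\ref{lm: reading}, which proves~(i). Otherwise the rest takes
time~\eqref{eq: MP}, and this occurs with probability at most $3k^2q^{-d}$ by
Proposition~\ref{prop: bad}. Adding the contributions proves~(ii).
\end{proof}

This contains all of \cite[Theorem~4.4]{RVW}. Indeed, the hypotheses of that theorem give
$d(n)\le\delta'n<n/3$ and $d(n/2)\le d(n)$, so (ii) implies~\eqref{eq: RVW}. Averaging~(i)
over the $d(n)$-good tuples gives the bound $\O(kd(n))$ on the inputs which pass the check.

\medskip

We close with a by-product. Since Lemma~\ref{lm: reading} holds at every depth, there is no
need to choose $d$ in advance. The term $k\log(2k)$ below reflects the classical logarithmic
depth of random digital trees \cite[Section~6.3]{Knuth}.

\begin{corollary}
For $r\ge2$ and $n\ge3$, the Uniform Membership Problem can be solved in expected time
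\[
\O\Bigl(k\log(2k)+k^2(2r-1)^{-n/3}\bigl(kn\log^*(kn)+m\bigr)\Bigr).
\]
For constant $k$, this is $\O(1+m(2r-1)^{-n/3})$.
\end{corollary}

\begin{proof}
Build the tree of prefixes one level at a time, at a cost of $\O(k)$ per level, until
reaching the least depth $D$ for which $\vec w$ has the $D$-ctp. Then run Steps~(2) and~(3)
with $d=D$. If the depth reaches $\frac12\min_i|w_i|$ first, run $\MP$ instead. In all cases
the time is $\O(kn\log^*(kn)+m)$.

Let $h=\lfloor n/3\rfloor$. By Proposition~\ref{prop: bad}, the tuples without the $h$-ctp
have probability $\O(k^2q^{-n/3})$, and they account for the second term. For the other
tuples, $D\le h$ and the expected time over $w_0$ is $\O(kD)$, by Lemma~\ref{lm: reading}.
For $1\le d<h$, the inequality $D>d$ implies that the $d$-ctp fails. So these tuples
contribute at most a constant times
\[
k\sum_{d=0}^{h-1}\min\bigl(1,3k^2q^{-d}\bigr)=\O(k\log(2k)).\qedhere
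\]
\end{proof}

For comparison, the bound for constant $k$ in \cite[Corollary~4.5]{RVW} is
$\O(\log n+mn^{-\log(2r-1)})$.

%%%%%%%%%%%%%%%%%%
\end{document}
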